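\documentclass{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem*}{Problem}

\numberwithin{equation}{section}

\DeclareMathOperator{\tors}{tors}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[A finite classification in Fuchs' problem]
{Fuchs' problem for finitely generated abelian groups: A finite classification for each number of generators}
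\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1960, Fuchs asked which abelian groups are groups of units of rings. We prove that the question has a finite answer for every fixed number $n$ of generators, with no assumption on the rings or on the Sylow subgroups. The realisable abelian groups with $n$ generators are the direct products of groups from finitely many families, and an algorithm computes these families from $n$. In particular, Fuchs' problem is decidable for all finitely generated abelian groups.

In the last section we give the answer explicitly for finite abelian groups with at most four generators. For instance, if $2\le a\le b$, then $\Z/4\Z\times\Z/2^a\Z\times\Z/2^b\Z$ is realisable if and only if $b-a\le3$ or both $2^a+1$ and $2^b+1$ are prime powers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Earlier work on groups of units}
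The theorems of Dirichlet and of Higman~\cite{Hig40} describe the units of rings of integers and of integral group rings of finite abelian groups. The inverse question is~\cite[Problem~72]{Fuc60}.

\begin{problem*}[Fuchs' problem]
Determine the abelian groups that occur as the full group of units of a commutative ring with identity.
\end{problem*}

Such groups are called \emph{realisable}. Building on work of Gilmer~\cite{Gil63}, Pearson and Schneider~\cite{PS70} showed that the realisable finite cyclic groups are those that can be written as products of groups from a short list of families. The groups of odd order were treated by Ditor~\cite{Dit71}, and the indecomposable groups by Chebolu and Lockridge~\cite{CL15}. The latter authors also proved in~\cite{CL19} that, for each $n$, only finitely many finite abelian $2$-groups with $n$ generators are realisable in characteristic $2$. Del Corso and Dvornicich~\cite{DCD18a,DCD18b} found general obstructions and constructions for finite abelian groups, and Del Corso~\cite{DC20} solved the problem for finitely generated abelian groups in the class of reduced rings.

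For arbitrary rings, the difficulty lies in the groups $1+N$, where $N$ is a finite nilpotent ideal of order a power of a prime $p$. Del Corso and Stefanello~\cite{DS24} proved that $1+N\cong N$ when the number of generators is small compared with $p$. They used this to study groups with small Sylow subgroups, and to classify the realisable groups $\Z/m\Z\times\Z^r$. Their method gives nothing for $p=2$, where they settled the family $\Z/4\Z\times\Z/2^u\Z$ by a separate argument. To our knowledge, no classification has been available for all abelian groups with two generators.

\subsection{The results of this paper}
We consider all finitely generated abelian groups and all rings. Our main result, Theorem~\ref{thm:main}, says that \emph{for every $n$ there is a finite, computable list of families whose direct products give exactly the realisable abelian groups with $n$ generators}. Thus a classification of the kind found by Pearson and Schneider exists for every number of generators.

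The families are simple to describe. At large primes, the only condition is that a Sylow subgroup be a product of direct powers with prescribed exponents. At each of the finitely many remaining primes, the Sylow subgroup
\[
\Z/p^{a_1}\Z\times\dots\times\Z/p^{a_n}\Z,\qquad a_1\ge\dots\ge a_n\ge a_{n+1}=0,
\]
must lie in a \emph{box}: each \emph{gap} $a_j-a_{j+1}$ is either prescribed or bounded from below. No congruences on the gaps, and no inequalities between different gaps, are ever needed. As a consequence, realisability is decidable, and the least rank $r(T)$ studied in~\cite{DS24} is computable for every finite abelian group $T$ of even order (Corollary~\ref{cor:decidable}).

The observation that replaces smallness is the following. Although $N$ and $1+N$ need not be isomorphic, a gap longer than about $\log_p n$ in the group of units is always detected by an ideal of the ring, and factoring out this ideal shortens the gap by one (Proposition~\ref{prop:shorten}). Dickson's lemma turns this monotonicity into finiteness. To compute the boxes, we express the isomorphism type of the group by a first-order formula over $\Z_p$. The idea of handling families of algebraic objects through $p$-adic definability goes back to~\cite{Den84,GSS88}.

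The algorithm is not practical, and we do not obtain a closed formula valid for all $n$. However, the same tools allow us to write out the list for finite groups with at most four generators (Theorem~\ref{thm:four}). It contains infinite families of $2$-groups beyond those constructed in~\cite{DCD18b,CL19,DS24}. Example~\ref{ex:cyclotomic} shows that further families appear with five generators, and that new ones keep appearing as $n$ grows.

Section~\ref{sec:prel} reduces the problem to extensions of finitely many fixed rings, one prime at a time, and Section~\ref{sec:radical} collects what we need on radical rings. The finiteness and computability statements are proved in Section~\ref{sec:ext} and combined in Section~\ref{sec:main}. Section~\ref{sec:four} contains the explicit classification.

\section{Notation and preliminary results}\label{sec:prel}

Rings are commutative with identity. This loses nothing, because a ring with an abelian group of units has the same units as the subring they generate. We write $A^*$ for the group of units of $A$, $\zeta_m$ for a primitive $m$th root of unity, and $\lambda(p,m)$ for the order of $p$ modulo $m$. A \emph{TN ring} is a non-zero ring whose additive torsion elements are nilpotent.

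For a finitely generated abelian group $G$, we denote by $d(G)$ the least number of generators, by $G^{[m]}$ the subgroup of $m$th powers, and by $G^\lambda$ the direct product of $\lambda$ copies of $G$. We call $G^\lambda$ a \emph{$\lambda$-power}. Recall that $d$ does not increase on passing to subgroups or quotients.

We use three standard facts.
\begin{itemize}
\item If $N$ is a nilpotent ideal of $A$, then $1\to1+N\to A^*\to(A/N)^*\to1$ is exact.
\item If $A$ is a finite local ring with maximal ideal $\fm$ and residue field $\F_{p^\lambda}$, then $A^*\cong\F_{p^\lambda}^*\times(1+\fm)$ \cite[Theorem~3.1]{DCD18a}.
\item If $p$ is odd, then $\F_{p^\lambda}^*\times P^\lambda$ is realisable for every $\lambda\ge1$ and every finite abelian $p$-group $P$ \cite[Proposition~4.3]{DCD18a}.
\end{itemize}

\subsection{Gaps and boxes}
Fix $n\ge1$. A finite abelian $p$-group $P$ with $d(P)\le n$ is isomorphic to $\prod_{j=1}^n\Z/p^{a_j}\Z$ for unique integers $a_1\ge\dots\ge a_n\ge a_{n+1}=0$. Its \emph{gaps} are the numbers $g_j=a_j-a_{j+1}$. The vector $(g_1,\dots,g_n)$ identifies the set of isomorphism classes of these groups with $\N^n$, where $0\in\N$.

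\begin{definition}
A \emph{box} of $p$-groups is the set of such groups defined by imposing, for each $j=1,\dots,n$, one condition of the form $g_j=c_j$ or $g_j\ge c_j$, with $c_j\in\N$.
\end{definition}

\subsection{Reduction to finitely many orders}
Let $M$ be the least common multiple of the integers $m$ with $\phi(m)\le2n+2$. Its prime divisors are exactly the primes $p\le2n+3$. Let $\cO_n$ be the set of non-zero torsion-free quotient rings of the group ring $\Z[(\Z/M\Z)^n]$.

Each $B\in\cO_n$ is the image of this group ring in a product of some of the simple factors of $\Q[(\Z/M\Z)^n]$. Hence $\cO_n$ is finite and can be listed. Moreover, $B$ is a subring of finite index in a product of rings $\Z[\zeta_m]$ with $m\mid M$, and it maps onto each of them. We write $S_B$ for the set of the $m$ that occur, and $r_B$ for the rank of $B^*$. By Dirichlet's theorem, $r_B$ is the sum of the ranks of the groups $\Z[\zeta_m]^*$ over all the factors. The group $B^*_{\tors}$ has exponent dividing $M$, and can be computed by testing which roots of unity of the product lie in $B$.

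The next statement is a uniform version of the reduction in~\cite[Section~2]{DS24}.

\begin{prop}\label{prop:reduction}
Let $G$ be a realisable abelian group with $d(G)\le n$. Then
\[
G\cong\Z^s\times A_1^*\times\dots\times A_t^*\times A^*,
\]
where $s,t\ge0$, the $A_j$ are finite local rings, and $A$ is either the zero ring or has a finite nilpotent ideal $\n$ with $A/\n\in\cO_n$.
\end{prop}

\begin{proof}
Let $T=G_{\tors}$, and let $R$ be the subring generated by $T$ in a ring realising $G$. As $T\subseteq R^*\subseteq G$, we have $G\cong\Z^s\times R^*$ for some $s$. The ring $R$ is a quotient of $\Z[T]$, so it is finitely generated as a group. By~\cite[Proposition~1]{PS70}, such a ring is the product of a finite ring, which is a product of local rings, and a ring $A$ whose torsion ideal $\n$ is nil. This ideal is finite, hence nilpotent.

If $A\ne0$, then $B=A/\n$ is a non-zero torsion-free quotient of $\Z[T]$. It is therefore an order in a product of fields $\Q(\zeta_m)$, where the $m$ are orders of characters of $T$. The rank of $B^*$ equals that of $A^*$, so it is at most $n$. Thus $\phi(m)/2-1\le n$ for each $m$, and the image of $T$ in $B$ has exponent dividing $M$. Since $d(T)\le n$, we get $B\in\cO_n$.
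\end{proof}

\subsection{Reduction to one prime}
The following notion covers finite local rings and TN rings at once.

\begin{definition}
Let $p$ be a prime, and let $B$ be either a finite field of characteristic $p$ or a member of $\cO_n$. Let $H$ be the Sylow $p$-subgroup of $B^*_{\tors}$. A \emph{$p$-extension} of $B$ is a surjective ring homomorphism $E\to B$ whose kernel $N$ is a finite nilpotent ideal of order a power of $p$. We write $\Gamma(E)$ for the preimage of $H$ in $E$, and $\cS(B,p)$ for the set of isomorphism classes of the groups $\Gamma(E)$.
\end{definition}

The group $\Gamma(E)$ is the Sylow $p$-subgroup of $E^*_{\tors}$, and there is an exact sequence
\[
1\to1+N\to\Gamma(E)\to H\to1.
\]
The $p$-extensions of $\F_{p^\lambda}$ are the finite local rings with this residue field, and for them $\Gamma(E)=1+\fm$.

\begin{prop}\label{prop:localglobal}
Let $B\in\cO_n$. The groups of units of the rings $A$ having a finite nilpotent ideal $\n$ with $A/\n\cong B$ are exactly the groups $\Z^{r_B}\times\prod_pT_p$, where $T_p\in\cS(B,p)$ for every prime $p$, and almost all $T_p$ are trivial.
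\end{prop}

\begin{proof}
Given $A$, we have $A^*\cong\Z^{r_B}\times T$, where $T$ is the preimage of $B^*_{\tors}$. Write $\n=\bigoplus_p\n_p$ as the sum of its Sylow subgroups, which are ideals. Then $E_p=A/\bigoplus_{\ell\ne p}\n_\ell$ is a $p$-extension of $B$. The map $T\to(E_p)^*_{\tors}$ is onto, with kernel of order prime to $p$. So the Sylow $p$-subgroup of $T$ is isomorphic to $\Gamma(E_p)$.

Conversely, choose $p$-extensions $E_p$ with $\Gamma(E_p)\cong T_p$. Almost all of them are equal to $B$. Their fibre product $A$ over $B$ is an extension of $B$ by a finite nilpotent ideal, and the construction above recovers the $E_p$ from $A$.
\end{proof}

\section{Radical rings}\label{sec:radical}

In this section $E$ is a ring, and $N$ and $I$ are finite nilpotent ideals of $E$ of order a power of $p$. We first compare additive and multiplicative orders by means of the binomial formula, as in~\cite{FCC12}.

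\begin{lemma}\label{lem:orders}
Suppose that there is an ideal $\fa\supseteq I$ such that $\fa^sI=0$ for some $s$, and $y^p\in py\fa$ for all $y\in I$. Then the multiplicative order of $1+y$ equals the additive order of $y$ for all $y\in I$. Moreover, $1+I\cong I$ and $(1+I)^{[p^t]}=1+p^tI$ for all $t\ge0$.

In particular, these conclusions hold for $I=pN$.
\end{lemma}

\begin{proof}
For $y\in I$, the binomial formula gives $(1+y)^p-1=py(1+w)$ with $w\in\fa$. As $w$ acts nilpotently on $I$, the elements $(1+y)^p-1$ and $py$ generate the same ideal. By induction, so do $(1+y)^{p^t}-1$ and $p^ty$. This proves the claim on orders. Two finite abelian groups with the same number of elements of each order are isomorphic, so $1+I\cong I$. Finally, $(1+I)^{[p^t]}$ is contained in $1+p^tI$, and the two groups have the same order.

For $I=pN$ take $\fa=N$: if $y=pz$ with $z\in N$, then $y^p=py\cdot zy^{p-2}$.
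\end{proof}

The next lemma is a variant of~\cite[Theorem~3.5]{DS24}. It also covers the boundary case $d(1+N)=\lambda(p-1)$, which we need in Section~\ref{sec:four}.

\begin{lemma}\label{lem:power}
Suppose that every ideal of $E$ contained in $N$ has order a power of $p^\lambda$, and that $d(1+N)\le\lambda(p-1)$. Then $1+N$ is a $\lambda$-power.
\end{lemma}

\begin{proof}
Put $U=1+N$. We claim that $U^{[p]}=1+N'$ for an ideal $N'\subseteq N$. If $N^{p-1}\subseteq pN$, then Lemma~\ref{lem:orders} applies with $I=\fa=N$, and $N'=pN$ works.

Otherwise, by nilpotency, the ideals $N^j+pN$ for $j=1,\dots,p$ are strictly decreasing. So $N'=N^p+pN$ has index at least $p^{\lambda(p-1)}$ in $N$. On the other hand, $U^{[p]}\subseteq1+N'$, and $U^{[p]}$ has index $p^{d(U)}\le p^{\lambda(p-1)}$ in $U$. The claim follows.

The hypotheses pass to $N'$. Iterating, we find that $\log_p|U^{[p^t]}|$ is divisible by $\lambda$ for all $t$. The multiplicities of the cyclic factors of $U$ are the second differences of these numbers.
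\end{proof}

That the rank of $1+N$ bounds the rank of $N$ is known in much greater generality~\cite{AD95}. The following elementary bound suffices here.

\begin{lemma}\label{lem:rank}
If $d(1+N)\le n$, then $N^{2n+1}\subseteq pN$, and the additive group of $N$ is generated by $2n^2$ elements.
\end{lemma}

\begin{proof}
Factoring out $pN$, we may assume that $pN=0$. For $j\ge1$, the group $N^j/N^{2j}\cong(1+N^j)/(1+N^{2j})$ is an $\F_p$-vector space of dimension at most $n$. Taking $j=n+1$, we see that one of the $n+1$ quotients $N^t/N^{t+1}$ with $n+1\le t\le2n+1$ vanishes. So $N^{2n+1}=0$, and each of the remaining $2n$ quotients has dimension at most $n$.
\end{proof}

\section{Extensions of a fixed ring}\label{sec:ext}

Fix $n$, $p$, $B$ and $H$ as in Section~\ref{sec:prel}. Let $p^h$ be the exponent of $H$, and let $k$ be the least integer such that
\[
p^{k-h}>2n.
\]

\subsection{Shortening a gap}

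\begin{lemma}\label{lem:sandwich}
Let $E$ be a $p$-extension of $B$ with kernel $N$, and put $\Gamma=\Gamma(E)$. Suppose that $N^{2n+1}\subseteq pN$; by Lemma~\ref{lem:rank}, this holds if $d(\Gamma)\le n$. Then, for all $t\ge0$,
\[
\Gamma^{[p^{t+k}]}\subseteq1+p^{t+1}N\subseteq\Gamma^{[p^t]}.
\]
\end{lemma}

\begin{proof}
We have $\Gamma^{[p^h]}\subseteq1+N$. For $x\in N$,
\[
(1+x)^{p^{k-h}}\equiv1+x^{p^{k-h}}\equiv1\pmod{pN}.
\]
Hence $\Gamma^{[p^k]}\subseteq1+pN\subseteq\Gamma$. Now take $p^t$th powers and apply Lemma~\ref{lem:orders} to $pN$.
\end{proof}

\begin{prop}\label{prop:shorten}
Let $E$ be a $p$-extension of $B$ with kernel $N$. Suppose that $d(\Gamma(E))\le n$, and that the gaps of $\Gamma(E)$ satisfy $g_j>k$ for some $j$. Then $E$ has an ideal $J\subseteq N$ of order $p^j$ such that $\Gamma(E/J)$ has gaps
\[
(g_1,\dots,g_{j-1},\,g_j-1,\,g_{j+1},\dots,g_n).
\]
\end{prop}

\begin{proof}
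Write $\Gamma=\Gamma(E)=\langle\gamma_1\rangle\times\dots\times\langle\gamma_n\rangle$, with $\gamma_\nu$ of order $p^{a_\nu}$ and $a_1\ge\dots\ge a_n$. Put $t=a_{j+1}$. Then $a_\nu>t+k$ for $\nu\le j$, while $a_\nu\le t$ for $\nu>j$. So $\Gamma^{[p^t]}$ and $\Gamma^{[p^{t+k}]}$ have the same subgroup of elements of order dividing $p$, namely
\[
\Omega=\prod_{\nu\le j}\bigl\langle\gamma_\nu^{p^{a_\nu-1}}\bigr\rangle.
\]
By Lemma~\ref{lem:sandwich}, $\Omega$ is also the group of elements of order dividing $p$ in $1+p^{t+1}N$. Lemma~\ref{lem:orders} now gives $\Omega=1+J$, where
\[
J=\{y\in p^{t+1}N\mid py=0\}.
\]
This is an ideal of $E$ of order $p^j$. The ring $E/J$ is a $p$-extension of $B$ with $\Gamma(E/J)\cong\Gamma/\Omega$. Passing to this quotient lowers $a_1,\dots,a_j$ by one and leaves the other exponents unchanged.
\end{proof}

This already gives an explicit obstruction, valid for every number of generators.

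\begin{corollary}\label{cor:gap}
Let $A$ be a finite local ring with residue field $\F_{p^\lambda}$, and suppose that $d(1+\fm)\le n$. If a gap of $1+\fm$ satisfies $p^{g_j-1}>2n$, then $\lambda$ divides $j$.
\end{corollary}

\begin{proof}
Here $h=0$, so $g_j>k$. Thus $A$ has an ideal of order $p^j$, and every ideal of $A$ has order a power of $p^\lambda$.
\end{proof}

\subsection{Finiteness}
Let $Y\subseteq\N^n$ be the set of gap vectors of the groups in $\cS(B,p)$ with at most $n$ generators. We call an integer $c\ge0$ a \emph{threshold} if, for all $g\in\N^n$,
\[
g\in Y\iff(\min\{g_1,c\},\dots,\min\{g_n,c\})\in Y.
\]
Equivalently, membership in $Y$ does not change when a coordinate $g_j\ge c$ is increased by one.

\begin{prop}\label{prop:threshold}
A threshold exists.
\end{prop}

\begin{proof}
Write $g\preceq g'$ if, for each $j$, either $g_j=g'_j$ or $k\le g_j\le g'_j$. Let $X=\N^n\setminus Y$. By Proposition~\ref{prop:shorten}, if $g\in X$ and $g\preceq g'$, then $g'\in X$.

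Partition $\N^n$ according to which coordinates are less than $k$, and to the values of these coordinates. There are finitely many classes, and each is isomorphic, under $\preceq$, to some $\N^s$ with the product order. By Dickson's lemma~\cite{Dic13}, every subset of $\N^s$ has finitely many minimal elements. Hence so does $X$. Choose $c\ge k$ at least as large as all their coordinates.

Let $g\in\N^n$, and let $\bar g$ be its truncation at $c$. Since $\bar g\preceq g$, if $\bar g\in X$ then $g\in X$. Conversely, if $g\in X$, then $\mu\preceq g$ for a minimal element $\mu$ of $X$. By the choice of $c$ we also have $\mu\preceq\bar g$, so $\bar g\in X$.
\end{proof}

\subsection{Computability}
The previous proof does not produce a value of $c$. To find one, we use the theorem of Ax--Kochen and Ershov~\cite{AK65,Ers65}: there is an algorithm which, given $p$ and a first-order sentence in the language of rings, decides whether the sentence holds in $\Z_p$. The point to be dealt with is that the map $(\gamma,a)\mapsto\gamma^{p^a}$ is not given by polynomials. Lemmas~\ref{lem:orders} and~\ref{lem:sandwich} allow us to replace it by a linear condition.

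\begin{prop}\label{prop:formula}
From $B$, $p$ and $n$ one can compute a first-order formula $\Theta(x_1,\dots,x_n)$ in the language of rings with the following property. If $x_1,\dots,x_n\in\Z_p$ are non-zero, of valuations $a_1,\dots,a_n$, then $\Theta(x_1,\dots,x_n)$ holds in $\Z_p$ if and only if $\prod_j\Z/p^{a_j}\Z\in\cS(B,p)$.
\end{prop}

\begin{proof}
Put $\widehat B=B\otimes\Z_p$, which contains $B$. A $p$-extension $E\to B$ with kernel $N$ gives a surjection $E\otimes\Z_p\to\widehat B$ with the same kernel, in which the preimage of $H$ is $\Gamma(E)$. Conversely, if $\pi\colon R\to\widehat B$ is a surjection of $\Z_p$-algebras with finite nilpotent kernel, then $\pi^{-1}(B)$ is a $p$-extension of $B$. So $\cS(B,p)$ consists of the groups $\Gamma=\pi^{-1}(H)$ for such maps $\pi$.

Suppose that the additive group of $B$ has $s$ generators, and put $u=2n^2$ and $D=s+u$. By Lemma~\ref{lem:rank}, if $d(\Gamma)\le n$, then $R$ is generated by $D$ elements as a $\Z_p$-module. It is then described by a tuple over $\Z_p$ of fixed length, consisting of:
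\begin{itemize}
\item a $D\times D$ matrix whose columns span a submodule $L$ with $R=\Z_p^D/L$;
\item the structure constants of the multiplication, and the coordinates of $1$;
\item the matrix of $\pi$.
\end{itemize}
The ring $\widehat B$ and the finite set $H$ are given by explicit integers. Hence equality in $R$, the operations of $R$, and membership in $N=\ker\pi$ and in $\Gamma$ are all expressed by first-order formulas in the tuple and in the coordinates. So is the relation of being associates in $\Z_p$.

Let $\Theta$ assert the existence of a tuple satisfying the following conditions.
\begin{enumerate}
\item The tuple defines a commutative $\Z_p$-algebra $R$ and a surjective homomorphism $\pi\colon R\to\widehat B$.
\item Every product of $2n+1$ elements of $N$ lies in $pN$.
\item There are $z_1,\dots,z_u\in N$ and non-zero $w_1,\dots,w_u\in\Z_p$ such that the map $\Z_p^u\to N$, $(b_\nu)\mapsto\sum_\nu b_\nu z_\nu$, is onto with kernel $\prod_\nu w_\nu\Z_p$. Moreover, $|H|w_1\cdots w_u$ and $x_1\cdots x_n$ are associates.
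\item There are $\gamma_1,\dots,\gamma_n\in\Gamma$ such that:
\begin{enumerate}
\item every element of $\Gamma$ has the form $\delta^p\gamma_1^{e_1}\cdots\gamma_n^{e_n}$, with $\delta\in\Gamma$ and $0\le e_j<p$;
\item for each $j$, either $x_j$ is an associate of $p^t$ and $\gamma_j^{p^t}=1$ for some $0\le t<k$, or there is $y\in\Z_p$ with $x_j=p^ky$ and $y(\gamma_j^{p^k}-1)=0$.
\end{enumerate}
\end{enumerate}
All the exponents in these conditions are bounded in terms of $B$, $p$ and $n$, so $\Theta$ is a first-order formula.

Conditions (2) and (3) imply that $N$ is finite and nilpotent, and that $|\Gamma|=p^{a_1+\dots+a_n}$. Condition (4a) then says that the $\gamma_j$ generate $\Gamma$. By (2) and Lemma~\ref{lem:sandwich}, we have $\gamma_j^{p^k}-1\in pN$. Hence, by Lemma~\ref{lem:orders}, condition (4b) says precisely that $\gamma_j^{p^{a_j}}=1$ for all $j$. Thus $\Gamma$ is a quotient of $\prod_j\Z/p^{a_j}\Z$ of the same order, and the two groups are isomorphic.

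Conversely, suppose that $\Gamma\cong\prod_j\Z/p^{a_j}\Z$ for some $\pi$. Then (1)--(3) can be satisfied by Lemma~\ref{lem:rank}, and (4) holds for generators $\gamma_j$ of the cyclic factors.
\end{proof}

\begin{theorem}\label{thm:boxes}
The groups in $\cS(B,p)$ with at most $n$ generators form a finite union of boxes, and these boxes can be computed from $B$, $p$ and $n$.
\end{theorem}

\begin{proof}
For a given $c$, consider the following sentence, in which $x_{n+1}=1$. For all non-zero $x_1,\dots,x_n$ such that $x_{\nu+1}\mid x_\nu$ for every $\nu$, and for each $j$ such that $p^cx_{j+1}\mid x_j$,
\[
\Theta(x_1,\dots,x_n)\iff\Theta(px_1,\dots,px_j,x_{j+1},\dots,x_n).
\]
By Proposition~\ref{prop:formula}, it holds in $\Z_p$ if and only if $c$ is a threshold. We decide it for $c=0,1,2,\dots$, and by Proposition~\ref{prop:threshold} we eventually find a threshold $c$.

Deciding finitely many sentences $\Theta(p^{a_1},\dots,p^{a_n})$, we then determine the set $Y\cap\{0,\dots,c\}^n$. To each of its elements $\bar g$ attach the box defined by $g_j=\bar g_j$ if $\bar g_j<c$, and by $g_j\ge c$ if $\bar g_j=c$. The union of these boxes is $Y$.
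\end{proof}

\section{Realisability with a bounded number of generators}\label{sec:main}

\subsection{Large primes}
Theorem~\ref{thm:boxes} is needed for only finitely many primes, as the others can be treated uniformly.

\begin{prop}\label{prop:large}
Let $B\in\cO_n$, and let $p>2n+3$. Then $\cS(B,p)$ contains all the groups
\[
\prod_{m\in S_B}P_m^{\lambda(p,m)},
\]
where the $P_m$ are finite abelian $p$-groups. Every group in $\cS(B,p)$ with at most $n$ generators is of this form.
\end{prop}

\begin{proof}
As $p\nmid M$, the group $H$ is trivial. For $m\in S_B$, the prime $p$ is unramified in $\Z[\zeta_m]$. If $\fp$ is a prime of this ring above $p$, then $\Z[\zeta_m]/\fp^a$ is a $B$-module with additive group $(\Z/p^a\Z)^{\lambda(p,m)}$. So each group in the statement is the additive group of a $B$-module $N$. It is isomorphic to $\Gamma(E)$ for the ring $E=B\oplus N$ with $N^2=0$.

Conversely, let $E$ be a $p$-extension with kernel $N$ and $d(1+N)\le n$. The finite $E$-module $N$ is the direct sum of its primary components $N_\fp$, indexed by the maximal ideals of $E$ containing $p$. These components are ideals, and $1+N\cong\prod_\fp(1+N_\fp)$. Each $\fp$ contains $N$, and its image in $B$ contains the kernel of one of the projections $B\to\Z[\zeta_m]$, because these kernels have zero intersection. Hence $|E/\fp|=p^{\lambda(p,m)}$ for some $m\in S_B$. As $n\le p-1$, Lemma~\ref{lem:power} shows that $1+N_\fp$ is a $\lambda(p,m)$-power.
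\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
There is an algorithm which, given $n\ge1$, produces
\begin{itemize}
\item a finite list $\mathcal F_n$ of triples $(p,\lambda,\cB)$, where $p$ is a prime, $\lambda(p-1)\le n$, and $\cB$ is a box of $p$-groups;
\item a finite list $\mathcal T_n$ of triples $(r,S,(\cB_p)_{p\le2n+3})$, where $r\ge0$, $S$ is a finite set of positive integers with no prime factor greater than $2n+3$, and $\cB_p$ is a box of $p$-groups;
\end{itemize}
with the following property. An abelian group generated by $n$ elements is realisable if and only if it is a finite direct product of groups of the following types.
\begin{enumerate}
\item[(I)] The groups $\Z$, $\F_{2^\lambda}^*$ and $\F_{p^\lambda}^*\times P^\lambda$, where $\lambda\ge1$, $p$ is an odd prime, and $P$ is a finite abelian $p$-group.
\item[(II)] The groups $\F_{p^\lambda}^*\times P$, where $(p,\lambda,\cB)\in\mathcal F_n$ and $P\in\cB$.
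\item[(III)] The groups
\[
\Z^r\times\prod_{p\le2n+3}P_p\times\prod_{p>2n+3}\ \prod_{m\in S}P_{p,m}^{\lambda(p,m)},
\]
where $(r,S,(\cB_p))\in\mathcal T_n$, $P_p\in\cB_p$, and the $P_{p,m}$ are finite abelian $p$-groups, almost all trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
For each pair $(p,\lambda)$ with $\lambda(p-1)\le n$, apply Theorem~\ref{thm:boxes} to $\cS(\F_{p^\lambda},p)$, and put in $\mathcal F_n$ one triple for each of the resulting boxes. For each $B\in\cO_n$, apply it to $\cS(B,p)$ for all $p\le2n+3$, and put in $\mathcal T_n$ the triples $(r_B,S_B,(\cB_p))$ for all choices of one resulting box at each prime.

The groups of type (I) are realisable by the facts recalled in Section~\ref{sec:prel}, together with $\F_2[x,x^{-1}]^*\cong\Z$. Those of type (II) are realised by finite local rings. Those of type (III) are realised by TN rings, by Propositions~\ref{prop:localglobal} and~\ref{prop:large}. A direct product of realisable groups is realised by the product of the rings.

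Conversely, let $G$ be realisable with $d(G)\le n$, and decompose it as in Proposition~\ref{prop:reduction}. Every factor has at most $n$ generators. If $A\ne0$, then $A^*$ is of type (III) by Propositions~\ref{prop:localglobal} and~\ref{prop:large}.

Now let $A_j$ have residue field $\F_{p^\lambda}$ and maximal ideal $\fm$. If $\lambda(p-1)\le n$, then $A_j^*$ is of type (II). Otherwise, $1+\fm$ is a $\lambda$-power by Lemma~\ref{lem:power}. When $p=2$ this forces $1+\fm$ to be trivial, as $\lambda>n$. So $A_j^*$ is of type (I).
\end{proof}

For a finite abelian group $T$ of even order, let $r(T)$ be the least $r$ such that $T\times\Z^r$ is the group of units of a TN ring. It exists by~\cite[Theorem~5.1]{DC20}.

\begin{corollary}\label{cor:decidable}
There is an algorithm that decides whether a given finitely generated abelian group is realisable. The function $T\mapsto r(T)$ is computable.
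\end{corollary}

\begin{proof}
Up to isomorphism, a finitely generated abelian group has finitely many decompositions into non-trivial direct factors. Whether a factor is of type (I), (II) or (III) is a finite check.

For the second claim, note that the subring generated by the torsion units of a TN ring is again a TN ring. So $r(T)$ is attained by a ring generated by its torsion units. By the proofs of Proposition~\ref{prop:reduction} and Theorem~\ref{thm:main}, $r(T)$ is therefore the least $r$ for which $T\times\Z^r$ is of type (III), with $n=d(T)+r$.
\end{proof}

\section{Finite groups with four generators}\label{sec:four}

We now carry out the classification by hand in a range where the only difficult prime is $2$. For every finite abelian group $C$, the ring $\Z\oplus C$ with zero multiplication on $C$ has group of units $\Z/2\Z\times C$. So we may concentrate on groups with no direct factor of order $2$. In such a group every element of order $2$ is a square, and this brings in the Gaussian integers $\Z[i]$.

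\subsection{A construction}

\begin{definition}
A finite abelian group is \emph{Gaussian} if it is isomorphic to the additive group of a $\Z[i]$-module. A finite abelian group $C$ is \emph{almost Gaussian} if it has a Gaussian subgroup containing $C^{[4]}$.
\end{definition}

\begin{lemma}\label{lem:gaussian}
The almost Gaussian groups are exactly the groups
\begin{equation}\label{eq:gaussian}
\prod_{j=1}^t\bigl(\Z/2^{a_j}\Z\times\Z/2^{b_j}\Z\bigr)\times Q_1\times Q_3^2,\qquad0\le a_j\le b_j\le a_j+3,
\end{equation}
where $t\ge0$ and, for $\nu=1,3$, $Q_\nu$ is a finite abelian group whose order has only prime factors congruent to $\nu$ modulo $4$.
\end{lemma}

\begin{proof}
By the structure theorem for $\Z[i]$-modules, the Gaussian groups are the groups~\eqref{eq:gaussian} with $b_j\le a_j+1$ for all $j$. So it suffices to consider $2$-groups.

Let $C^{[4]}\subseteq V\subseteq C$. List the exponents of the cyclic factors of $C$ and of $V$ in decreasing order, completing with zeros. They satisfy $c_\nu-2\le v_\nu\le c_\nu$. If the $v_\nu$ can be paired off with differences at most $1$, then the same pairing of the $c_\nu$ has differences at most $3$.

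Conversely, if $a\le b\le a+3$, put $b'=\max\{b-2,0\}$ and $a'=\min\{a,b'\}$. The subgroup $\Z/2^{a'}\Z\times\Z/2^{b'}\Z$ of $\Z/2^a\Z\times\Z/2^b\Z$ is Gaussian and contains the fourth powers.
\end{proof}

The next construction combines the split square-zero extensions used in~\cite{CL19} with the non-split behaviour of~\cite[Example~7.2]{DS24}.

\begin{prop}\label{prop:construction}
If $C$ is almost Gaussian, then $\Z/4\Z\times C$ is realisable.
\end{prop}

\begin{proof}
Let $V\supseteq C^{[4]}$ be a Gaussian subgroup, written additively and equipped with a $\Z[i]$-module structure. Put $K=C/V$, and let $f\colon K\times K\to V$ be a normalised symmetric cocycle defining the extension $C$. On the $\Z[i]$-module $E=\bigoplus_{x\in K}\Z[i]e_x\oplus V$, define a commutative $\Z[i]$-bilinear product by
\[
e_xe_y=e_{xy}+f(x,y),\qquad e_xv=v,\qquad vv'=0\qquad(x,y\in K,\ v,v'\in V).
\]
It is associative by the cocycle identity, and $e_1$ is an identity element. The elements $e_x+v$ form a multiplicative group isomorphic to $C$, and $E/V$ is the group ring $\Z[i][K]$.

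The units of $\Z[i][K]$ are the elements $i^tx$ with $x\in K$; we recall the argument, which goes back to~\cite{Hig40}. As $K^{[4]}=1$, every character of $K$ maps a unit $\sum_x\alpha_xx$ to a unit of $\Z[i]$. Parseval's identity then gives $\sum_x|\alpha_x|^2=1$. Hence $E^*$ consists of the elements $i^t(e_x+v)$, and $E^*\cong\Z/4\Z\times C$.
\end{proof}

\subsection{Two obstructions}

\begin{prop}\label{prop:obstruction}
Let $E$ be a ring, and let $\Gamma\subseteq E^*$ be a finite $2$-group with $d(\Gamma)\le4$, containing an element $i$ with $i^2=-1$. Let $N$ be the ideal generated by the elements $\gamma^4-1$, for $\gamma\in\Gamma$. Suppose that $N$ is nilpotent of order a power of $2$, that $1+N\subseteq\Gamma$, and that $-1\notin1+N$. Then $\Gamma\cong\Z/4\Z\times C$ with $C$ almost Gaussian.
\end{prop}

\begin{proof}
Since $\Gamma^{[4]}\subseteq1+N$, the element $-1$ is not a fourth power in $\Gamma$. So $\langle i\rangle$ is a pure subgroup of order $4$, hence a direct factor, and $C=\Gamma/\langle i\rangle$ satisfies $d(C)\le3$. The group $1+N$ embeds in $C$, with image containing $C^{[4]}$. As $N$ is a $\Z[i]$-module, it is enough to show that $1+N\cong N$.

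Let $\fa$ be the ideal generated by the elements $\gamma-1$, for $\gamma\in\Gamma$. Each of them is nilpotent modulo $2$, so $\fa$ acts nilpotently on $N$. We have $2=i(i-1)^2\in\fa^2$. The identity $x^2-1=(x-1)^2+2(x-1)$, applied twice, gives $N\subseteq\fa^4$.

Take $y\in N$ and put $I=yE$. The group $I/(I^2+2I)$ is elementary abelian and is a quotient of $1+I\subseteq1+N$. It therefore has order at most $8$. As $I^2\subseteq\fa^4I$, two consecutive ideals among
\[
I\supseteq\fa I+2I\supseteq\fa^2I+2I\supseteq\fa^3I+2I\supseteq\fa^4I+2I
\]
coincide. Since $\fa$ acts nilpotently, this implies $\fa^3I\subseteq2I$. Thus $y^2\in\fa^4I\subseteq2y\fa$, and Lemma~\ref{lem:orders} gives $1+N\cong N$.
\end{proof}

\begin{lemma}\label{lem:exponent}
Let $A$ be a finite local ring of even order, and let $e$ be a power of $2$. If $2\in\fm^e$ and $d(1+\fm)\le e$, then the exponent of $1+\fm$ divides $4e$.
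\end{lemma}

\begin{proof}
Put $U_j=1+\fm^j$. Suppose that $\fm^{2e+1}\ne0$, so that $U_j\ne U_{j+1}$ for $j\le2e+1$. If $2\in\fm^{e+1}$, then $U_{e+1}/U_{2e+2}$ is elementary abelian of order at least $2^{e+1}$. If $2\notin\fm^{e+1}$, then $U_{e+1}/U_{2e+1}$ is elementary abelian of order at least $2^e$, and $-1\notin U_{e+1}$; adjoining $-1$ gives an elementary abelian subgroup of $U_1/U_{2e+1}$ of order at least $2^{e+1}$. Both cases contradict $d(U_1)\le e$.

So $\fm^{2e+1}=0$. Now $U_j^{[2]}\subseteq U_{2j}$ for $j\le e$, whence $U_1^{[2e]}\subseteq U_{2e}$. Finally, $U_{2e}^{[2]}=1$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:four}
Let $G$ be a finite abelian group with at most four generators or, more generally, whose Sylow $p$-subgroup has at most $\max\{4,2p-2\}$ generators for every $p$. Then $G$ is realisable if and only if it has a direct factor of order $2$, or it is a direct product of groups of the following forms:
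\begin{enumerate}
\item[(a)] $\F_{2^\lambda}^*$;
\item[(b)] $\F_{p^\lambda}^*\times P^\lambda$, where $p$ is an odd prime and $P$ is a finite abelian $p$-group;
\item[(c)] $\Z/4\Z\times C$, where $C$ is as in~\eqref{eq:gaussian}.
\end{enumerate}
\end{theorem}

\begin{proof}
All these groups are realisable, by Lemma~\ref{lem:gaussian}, Proposition~\ref{prop:construction} and the facts already recalled. Conversely, let $G$ be realisable with no direct factor of order $2$. We examine the factors in Proposition~\ref{prop:reduction}. None of them has a direct factor of order $2$.

First, consider a finite local ring with residue field $\F_{p^\lambda}$ and $p$ odd. The group $1+\fm$ is a $\lambda$-power: this is trivial for $\lambda=1$, and follows from Lemma~\ref{lem:power} for $\lambda\ge2$. So the group of units is of the form (b).

Next, consider a finite local ring with residue field $\F_{2^\lambda}$, and put $\Gamma=1+\fm$. If $2\in\fm^4$, then $\Gamma$ has exponent dividing $16$ by Lemma~\ref{lem:exponent}. It is then a product of copies of $\F_5^*$, $\F_9^*$ and $\F_{17}^*$. Suppose instead that $2\notin\fm^4$. The element $-1$ is a square $i^2$ in $\Gamma$, so $2\in\fm^2$. Hence the ideal $N$ of Proposition~\ref{prop:obstruction} lies in $\fm^4$, and $-1\notin1+N$. By that proposition, $\Gamma$ is of the form (c).

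Finally, let $A$ have a finite nilpotent ideal $\n$ with $B=A/\n\in\cO_n$ for some $n$. Let $\Gamma$ be the Sylow $2$-subgroup of $A^*$. Again $-1=i^2$ for some $i\in\Gamma$. Every field factor of $B\otimes\Q$ contains $\Q(i)$, and so equals $\Q(i)$ because $B^*$ is finite. Thus $B^*$ has exponent $4$.

It follows that the ideal $N$ of Proposition~\ref{prop:obstruction} lies in the Sylow subgroup $\n_2$ of $\n$, so $1+N\subseteq\Gamma$. Also $-1\notin1+N$, since $2\ne0$ in $B$. Hence $\Gamma$ is the product of $\Z/4\Z$ and an almost Gaussian group. For odd $p$, the Sylow $p$-subgroup of $A^*$ is $1+\n_p$. If $p\equiv3\pmod4$, then every ideal contained in $\n_p$ is a $\Z[i]$-module, so its order is a power of $p^2$. By Lemma~\ref{lem:power}, $1+\n_p$ is a $2$-power, that is, of the form $P\times P$. Therefore $A^*$ is of the form (c).
\end{proof}

The following special case extends the classification of the groups $\Z/4\Z\times\Z/2^u\Z$ in~\cite[Section~7]{DS24}.

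\begin{corollary}
Let $2\le a\le b$.
\begin{enumerate}
\item The group $\Z/2^a\Z\times\Z/2^b\Z$ is realisable if and only if $2^a+1$ and $2^b+1$ are prime powers.
\item The group $\Z/4\Z\times\Z/2^a\Z\times\Z/2^b\Z$ is realisable if and only if $b-a\le3$, or $2^a+1$ and $2^b+1$ are prime powers.
\end{enumerate}
\end{corollary}

\begin{proof}
The $2$-groups of the forms (a) and (b) are multiplicative groups of fields. Consider a group of the form (c) that is a $2$-group with at most three generators and no direct factor of order $2$. Either it is $\Z/4\Z\times\Z/2^a\Z\times\Z/2^b\Z$ with $2\le a\le b\le a+3$, or it is a product of copies of $\Z/4\Z\cong\F_5^*$ and $\Z/8\Z\cong\F_9^*$.
\end{proof}

We end by showing that the hypotheses of our results cannot be substantially weakened.

\begin{example}\label{ex:cyclotomic}
Let $O$ be the ring of integers of $\Q_p(\zeta_{p^\lambda-1},\zeta_{p^a})$, where $a\ge1$. This field has degree $\delta=\lambda\phi(p^a)$ over $\Q_p$, and its group of principal units is isomorphic to $\Z/p^a\Z\times\Z_p^\delta$ \cite[Chapter~II, (5.7)]{Neu99}. For $b\ge2$ we have $1+p^bO=(1+p^2O)^{[p^{b-2}]}$. Hence there are integers $c_1,\dots,c_\delta$ such that, for all large $b$, the local ring $O/p^bO$ has
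\[
1+\fm\cong G_b=\Z/p^a\Z\times\prod_{j=1}^\delta\Z/p^{b+c_j}\Z.
\]
This group has $n=\delta+1$ generators, and its last gap is $g_n=a\ge\log_p((n-1)/\lambda)$. As $\lambda\nmid n$ when $\lambda>1$, the logarithmic order of the bound in Corollary~\ref{cor:gap} is optimal.

Now take $p=2$, $\lambda=1$ and $a\ge3$, so that $G_b$ is realisable. Let $e\ge n$ be a power of $2$. Choose $b$ so that every $b+c_j$ satisfies $2^{b+c_j}>4e$ and is not a power of $2$; there are infinitely many such $b$. We claim that $G_b$ is not a product of two non-trivial realisable groups.

Otherwise, one of the two groups would have only cyclic factors of orders among the $2^{b+c_j}$. By Proposition~\ref{prop:reduction}, the same would hold for a non-trivial group $A^*$, where $A$ is a finite local ring or an extension of an order. In either case $-1=w^e$ for some $w\in A^*$.
\begin{itemize}
\item If $A$ is an extension of an order, then that order contains a copy of $\Z[\zeta_8]$, so $A^*$ is infinite.
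\item If $A$ is local of odd order, then it is a field with $2^c+1$ elements, where $c>3$ is not a power of $2$. There is no such field.
\item If $A$ is local of even order, then $2\in(1-w)^eA\subseteq\fm^e$, and Lemma~\ref{lem:exponent} shows that the exponent of $A^*$ divides $4e$.
\end{itemize}
Each case is impossible, which proves the claim.

For $a=3$ we obtain infinitely many realisable groups with five generators that are not covered by the list of Theorem~\ref{thm:four}. Letting $a$ grow, we see that the lists $\mathcal F_n$ and $\mathcal T_n$ of Theorem~\ref{thm:main} cannot be chosen independently of $n$.
\end{example}

\end{document}
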